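# The distance from approximate submodularity to submodularity is asymptotically $n^2/16$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose a set function on $n$ elements satisfies every submodular inequality up to an additive error of $1$. Chierichetti, Dasgupta and Kumar showed that it is within uniform distance $n^2/16$ of a submodular function. They gave examples at distance $\Omega(\sqrt n)$ and asked for the tight bound. We construct examples at distance $n^2/16-O(n^{3/2}\log^{5/2}n)$. This determines both the order of growth and the leading constant. It also settles the corresponding question for approximate diminishing returns.

## 1. Introduction

For $f:2^V\to\mathbb R$, write
$$\partial f(A,B)=f(A\cup B)+f(A\cap B)-f(A)-f(B).$$
This vanishes when $A$ and $B$ are comparable. Call $f$ *$\varepsilon$-submodular* if $\partial f(A,B)\le\varepsilon$ for all $A,B$. Put
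$$\operatorname{dist}(f)=\inf\{\|f-g\|_\infty: g\text{ submodular}\},$$
and let $K(n)$ be the supremum of $\operatorname{dist}(f)$ over all $1$-submodular $f:2^{[n]}\to\mathbb R$.

There are two natural variants. For $K^{\rm dimin}(n)$ we require $\partial f(A,B)\le1$ only when $|A\setminus B|=1$ (diminishing returns). For $K^{\rm cross}(n)$ we require it only when $|A\setminus B|=|B\setminus A|=1$.

### Previous results

Chierichetti, Dasgupta and Kumar [2] proved
$$K(n)\le K^{\rm dimin}(n)\le K^{\rm cross}(n)=\frac18\Big\lfloor \frac{n^2}2\Big\rfloor . \tag{1}$$
Their upper bound comes from subtracting $\frac12(|S|-n/2)^2$ from $f$ and adding a constant. They note that an $O(n^2)$ bound on $K^{\rm dimin}$ also follows from work of Iyer and Bilmes [7]. Their lower bounds for the first two quantities are
$$K(n)\ge\sqrt{n/8}-O(1),\qquad K^{\rm dimin}(n)\ge n/8-O(1).$$
Closing the gap for $K(n)$ is the first open problem of [2]. I know of no later improvement of these bounds.

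For comparison, the analogous quantity for modular functions is bounded by an absolute constant. This is the Kalton–Roberts theorem [8]; see [3, 4] for better constants. For convex functions on $\mathbb R^n$ it is $O(\log n)$, by Cholewa's refinement of the Hyers–Ulam theorem [6].

### New results

**Theorem 1.** As $n\to\infty$,
$$K(n)\ \ge\ \frac{n^2}{16}-O\big(n^{3/2}\log^{5/2}n\big).$$
Consequently, both $K(n)$ and $K^{\rm dimin}(n)$ equal $(1-o(1))\,n^2/16$. The lower bound holds even for monotone nonnegative functions with $f(\varnothing)=0$.

Thus the correction used in [2] is asymptotically optimal, even when all the submodular inequalities hold approximately.

For a measure $\alpha$ on a finite set, write $\alpha(f)=\sum_z\alpha(z)f(z)$. For probability measures on $2^V$, write $\alpha\preceq\beta$ if $\beta(g)\le\alpha(g)$ for every submodular $g$. This is the classical supermodular order [9]. If $\alpha\preceq\beta$ and $g$ is submodular, then $\beta(f)-\alpha(f)\le(\beta-\alpha)(f-g)\le2\|f-g\|_\infty$. Hence
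$$\operatorname{dist}(f)\ge\tfrac12\big(\beta(f)-\alpha(f)\big). \tag{2}$$
We call $\beta(f)-\alpha(f)$ the *gain*.

Our main tool says that gains along a chain of measures can be added, even if each step uses a different function. The number of extra elements needed is only about the square root of the number of steps.

**Theorem 2 (concatenation).** Let $|V|=m$ and let $T\ge2$ be a power of two. Let $\rho_0\preceq\rho_1\preceq\dots\preceq\rho_T$ be probability measures on $2^V$. Let $f_1,\dots,f_T$ be $1$-submodular functions with $\Gamma_t:=\rho_t(f_t)-\rho_{t-1}(f_t)\ge0$. If $h\ge4$ and $n$ are integers with
$$m+400\,h^{3/2}\sqrt T\le n\le 2^h-2,$$
then
$$K(n)\ge\frac12\big(1-4\cdot2^{-h}\log_2T\big)\sum_{t=1}^T\Gamma_t .$$

Section 2 constructs a chain with $T=O(m\log^2m)$ steps and total gain $m^2/8-O(m)$. Sections 3–6 prove Theorem 2 and deduce Theorem 1.

The proof of Theorem 2 has two ingredients. First, two consecutive steps can be merged into one using a few short auxiliary counters. Second, the same counters can serve for $q$ different merges if they are lengthened by a factor of about $\sqrt q$. Together these let us halve the length of a chain repeatedly.

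**Ideas taken from elsewhere.** Functions of block cardinalities, averaging over blocks, and exponentially growing penalties all appear in the lower bound of [2]. The pairing of separately concave functions with martingales that move one coordinate at a time goes back to Aumann and Hart [1]. Lemma 3 is a known form of Slepian's inequality [9, 10]. The dyadic splitting in Proposition 4 is the classical Rademacher–Menshov device.

## 2. A short chain with large total gain

For distinct $u,v$, consider the function $S\mapsto\mathbf 1[u,v\in S]$. Its value of $\partial$ at $(A,B)$ is $1$ if one of $u,v$ lies in $A\setminus B$ and the other lies in $B\setminus A$. Otherwise it is $0$.

Given a matching $\mathcal M$ on $V$, let $e_{\mathcal M}(S)$ be the number of its edges contained in $S$, and put
$$f_{\mathcal M}(S)=2e_{\mathcal M}(S)-\binom{|S|}2 .$$
With $a=|A\setminus B|$ and $b=|B\setminus A|$, we get
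$$\partial f_{\mathcal M}(A,B)\le2\min(a,b)-ab\le1 . \tag{3}$$
So $f_{\mathcal M}$ is $1$-submodular.

One matching already gives $K(n)\ge\lfloor n/2\rfloor/4$. Take a matching with $\lfloor n/2\rfloor$ edges. Independently for each edge, let $\alpha$ choose one endpoint uniformly, and let $\beta$ choose both or neither with equal probability. Then $\alpha\preceq\beta$, the gain is $\lfloor n/2\rfloor/2$, and (2) applies.

To get a quadratic total gain, we pass from independent elements to almost perfectly correlated ones, raising the correlations one matching at a time.

A *correlation matrix* is a positive semidefinite matrix with unit diagonal. For a correlation matrix $\Sigma$ whose index set contains $V$, let $\rho_\Sigma$ be the law of $\{v\in V:X_v>0\}$, where $X\sim N(0,\Sigma)$. Sheppard's formula for Gaussian quadrant probabilities gives
$$\Pr_{S\sim\rho_\Sigma}[u,v\in S]=\frac12-\frac{\arccos\Sigma_{uv}}{2\pi}. \tag{4}$$

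**Lemma 3.** If $\Sigma,\Sigma'$ are correlation matrices with $\Sigma\le\Sigma'$ entrywise, then $\rho_\Sigma\preceq\rho_{\Sigma'}$.

*Proof.* Let $g$ be submodular, and let $\hat g$ be its multilinear extension to $[0,1]^V$. Its mixed second derivatives are averages of values of $\partial g$, so they are nonpositive. Put $\ell(t)=1/(1+e^{-t})$ and, for $\lambda>0$, put $\varphi(x)=\hat g\big((\ell(\lambda x_v))_{v\in V}\big)$. This function is smooth with bounded derivatives, and $\varphi_{uv}\le0$ for $u\ne v$.

Take independent $X\sim N(0,\Sigma)$ and $X'\sim N(0,\Sigma')$. Gaussian integration by parts gives the standard interpolation identity
$$\mathbb E\varphi(X')-\mathbb E\varphi(X)=\frac12\sum_{u,v\in V}(\Sigma'_{uv}-\Sigma_{uv})\int_0^1\mathbb E\,\varphi_{uv}\big(\sqrt t\,X'+\sqrt{1-t}\,X\big)\,dt .$$
The diagonal terms vanish and the others are nonpositive. Now let $\lambda\to\infty$ and use bounded convergence. ∎

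**Proposition 4.** Let $2\le m\le2^d$ and $T\ge(2d+1)d\,2^d$. On a ground set of size $m$ there are probability measures $\rho_0\preceq\dots\preceq\rho_T$ and $1$-submodular functions $f_1,\dots,f_T$ whose gains $\rho_t(f_t)-\rho_{t-1}(f_t)$ are nonnegative and sum to at least $(m-1)(m-2)/8$.

*Proof.* Take $V=\{0,\dots,m-1\}$. Index matrices by $\{0,\dots,2^d-1\}$, and write $\oplus$ for bitwise addition modulo $2$. Define
$$(\Pi_c)_{uv}=\mathbf 1[u\oplus v=c],\qquad J_i=\sum_{0\le c<2^i}\Pi_c\quad(0\le i\le d).$$
The matrices $\Pi_c$ are symmetric and satisfy $\Pi_c\Pi_{c'}=\Pi_{c\oplus c'}$. Each $J_i$ is block diagonal with all-ones blocks. In particular, $J_0=I$ and $J_d$ is the all-ones matrix. The matrices $I+\Pi_c$ and $J_i$ are positive semidefinite and commute, so $(I+\Pi_c)J_i$ is positive semidefinite.

For a probability vector $w=(w_0,\dots,w_d)$, the matrix $\Sigma(w)=\sum_i w_iJ_i$ is a correlation matrix. An *update* is the addition of a matrix $\delta\Pi_c$ with $\delta>0$ and $c\ne0$.

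*Transfers.* Suppose $j<d$ and $w_0,\dots,w_j\ge\delta$. A *$(j,\delta)$-transfer* moves mass $\delta$ from $w_j$ to $w_{j+1}$. We realize it by the $2^j$ updates $\delta\Pi_c$ with $c=2^j,\dots,2^{j+1}-1$, in this order.

Every intermediate matrix is a correlation matrix. To see this, suppose $r<2^j$ updates have been made, and write $r=\sum_{i\in L}2^i$ with $L\subseteq\{0,\dots,j-1\}$. The interval $\{2^j,\dots,2^j+r-1\}$ is a disjoint union of dyadic intervals $c_i\oplus\{0,\dots,2^i-1\}$, one for each $i\in L$. So the current matrix is
$$\sum_{i\notin L}w_iJ_i+\sum_{i\in L}\Big((w_i-\delta)J_i+\delta(I+\Pi_{c_i})J_i\Big),$$
which is positive semidefinite. Updates do not change the diagonal.

*Schedule.* Start from $w=(1,0,\dots,0)$ and run the following phases.

- *Initial phase.* Put $\delta=1/(d+1)$. For $j=0,\dots,d-1$ in order, perform $d-j$ transfers of type $(j,\delta)$. Afterwards every weight equals $1/(d+1)$.
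- *Halving phase, repeated $2d$ times.* At the start, $w_0=\dots=w_{d-1}$; call this value $2\delta$. For $j=0,\dots,d-1$ in order, perform $j+1$ transfers of type $(j,\delta)$. Afterwards $w_0=\dots=w_{d-1}=\delta$.

In both kinds of phase, the transfers with index $j$ lower $w_j$ to exactly $\delta$, while all earlier weights equal $\delta$. So every transfer is allowed. Each phase has at most $d2^d$ updates, and there are at most $T$ updates in total. At the end, $w_d\ge1-4^{-d}\ge1-m^{-2}$.

*Gains.* Let $\rho_t$ be the measure associated with the matrix after $t$ updates. By Lemma 3, $\rho_{t-1}\preceq\rho_t$. If update $t$ is $\delta\Pi_c$, let $f_t=f_{\mathcal M}$ for the matching $\mathcal M=\{\{u,v\}\subseteq V:u\oplus v=c\}$. It is $1$-submodular by (3).

By (4), the update raises $\Pr[u,v\in S]$ for pairs in $\mathcal M$ and leaves it unchanged for all other pairs. Hence the gain of $f_t$ is nonnegative and equals the increase in $\mathbb E\binom{|S|}2$. The gains therefore telescope.

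Initially each pair has probability $1/4$. At the end every correlation is at least $1-m^{-2}$. Since $\arccos(1-x)\le\pi\sqrt x$, each pair then has probability at least $\frac12-\frac1{2m}$. The total gain is at least
$$\binom m2\Big(\frac14-\frac1{2m}\Big)=\frac{(m-1)(m-2)}8 .$$
Finally, pad the chain to length $T$ by repeating the last measure and using the zero function. ∎

## 3. Set functions with counters

A *box* is a set $\Omega=2^V\times I_1\times\dots\times I_k$, where $k\ge0$ and each $I_i$ is a finite interval of integers. The last $k$ coordinates are called *counters*. The *size* of $\Omega$ is $|V|+\sum_i(|I_i|-1)$. We translate the ranges of counters freely.

A function on $\Omega$ is *admissible* if both of the following hold.

- For fixed counters, it is $1$-submodular in the set coordinate.
- It is concave in each counter separately. That is, $F(z+e_i)+F(z-e_i)-2F(z)\le0$ whenever $z\pm e_i\in\Omega$.

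It is *exact* if the same conditions hold with "submodular" in place of "$1$-submodular". Adding a nonnegative multiple of an exact function preserves admissibility.

For finite nonnegative measures on $\Omega$, write $\alpha\preceq\beta$ if $\beta(H)\le\alpha(H)$ for every exact $H$. This extends the earlier definition. We use the following facts.

**(O1)** The relation is transitive and is preserved by nonnegative linear combinations. If $\alpha\preceq\beta$, then $\alpha\otimes\kappa\preceq\beta\otimes\kappa$ for any nonnegative measure $\kappa$ on additional counters.

**(O2)** If $\alpha\preceq\beta$ and both $W$ and $-W$ are exact, then $\alpha(W)=\beta(W)$.

**(O3)** Suppose one counter of a random point receives an increment whose conditional mean, given the point, is zero. Then the law of the point increases in $\preceq$.

**(O4)** Let $\xi$ be a vector of independent uniform signs. Let $c,r,r'$ be integer vectors with $0\le r\le r'$ coordinatewise, and let $z$ denote the remaining coordinates, which are fixed. Then
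$$\operatorname{law}(z,c+\xi r)\preceq\operatorname{law}(z,c+\xi r'),$$
provided all these points lie in the box. Products of vectors are coordinatewise.

Facts (O1) and (O2) are immediate, and (O3) is Jensen's inequality. For (O4), note that $\varphi(c+r)+\varphi(c-r)$ is nonincreasing in $r\ge0$ when $\varphi$ is concave, and change one coordinate at a time.

A *stage* is a triple $(\alpha,\beta,F)$ in which $\alpha\preceq\beta$ are probability measures, $F$ is admissible, and the gain $\beta(F)-\alpha(F)$ is nonnegative. A *chain* is a sequence of stages on one box, each starting at the measure where the previous one ends. Its *length* is the number of stages, and its *gain* is the sum of their gains.

The next lemma replaces counters by ordinary elements.

**Lemma 5.** If a box of size at most $n$ carries a stage of gain $\Gamma$, then $K(n)\ge\Gamma/2$.

*Proof.* Let the stage be $(\alpha,\beta,F)$. By adding an unused counter, we may assume that the size is exactly $n$. Write $I_i=\{0,\dots,n_i\}$. Take a ground set with disjoint blocks $V,E_1,\dots,E_k$, where $|E_i|=n_i$, and put
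$$\pi(X)=(X\cap V,|X\cap E_1|,\dots,|X\cap E_k|).$$
For $z=(S,z_1,\dots,z_k)$, set $z_0=|S|$ and $W(z)=\sum_{0\le i<j\le k}z_iz_j$. Both $W$ and $-W$ are exact. Define
$$f=(F-MW)\circ\pi,\qquad M=4\|F\|_\infty .$$

We first check that $f$ is $1$-submodular. Let $A,B$ be incomparable. Then $\partial(W\circ\pi)(A,B)$ counts the pairs in $(A\setminus B)\times(B\setminus A)$ whose members lie in different blocks. If there is such a pair, then $\partial f(A,B)\le4\|F\|_\infty-M=0$.

If there is no such pair, then $A\triangle B$ lies in a single block, and $\partial f(A,B)=\partial(F\circ\pi)(A,B)$. For the block $V$, this is at most $1$. For a block $E_i$, it is at most $0$, because a concave function of cardinality is submodular.

Now let $g$ be any submodular function on the ground set. Average $g$ over all permutations that fix $V$ pointwise and preserve each $E_i$. The average is submodular and has the form $G\circ\pi$. The function $G$ is exact: concavity in counter $i$ follows by applying submodularity to two sets that differ by a swap inside $E_i$.

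Since $f$ is invariant under these permutations, $\|F-MW-G\|_\infty\le\|f-g\|_\infty$. Using (O2) and $\beta(G)\le\alpha(G)$, we obtain
$$\Gamma\le(\beta-\alpha)(F-MW-G)\le2\|f-g\|_\infty .\qquad∎$$

## 4. Merging two stages

Fix a positive integer $h$ and put $p=2^{-h}$. We adjoin $3h$ counters, with range
$$C=Y\times\{0,\dots,4\}^h\times\{0,\dots,4\}^h,\qquad Y=\{-2,\dots,2\}^h .$$
Write a point of $C$ as $(y,b_0,b_1)$, and put $b=(b_0,b_1)$. Every counter has five values, so adjoining $C$ increases the size by $12h$. Let $\kappa$ be the probability measure under which $y$ is uniform on $\{-1,1\}^h$ and all entries of $b$ equal $1$.

**Lemma 6 (merging).** Let $\Omega$ have size at most $2^h-2$. Let $(\alpha,\beta,F)$ and $(\beta,\gamma,G)$ be stages on $\Omega$, with gains $\Gamma_1$ and $\Gamma_2$. Then there is a stage $(\alpha\otimes\kappa,\omega,\Phi)$ on $\Omega\times C$ with gain $\Gamma_1+(1-p)\Gamma_2$, such that the $\Omega$-marginal of $\omega$ is $p\beta+(1-p)\gamma$.

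The idea is to record the height of the current point in $y$. The record supplies a strongly convex penalty that vanishes at the current point. With this penalty we can switch from $F$ to $G$, charging the difference to an event of probability $p$. Outside that event we erase the record, so that the second stage can start from $\beta$.

*Proof.* **The penalties.** For $z=(S,z_1,\dots,z_k)\in\Omega$, define the height
$$s(z)=1+|S|+\sum_i(z_i-\min I_i)\in\{1,\dots,2^h-1\}.$$
For $y=(y_1,\dots,y_h)\in Y$, define
$$\nu(y)=\#\{i:y_i\text{ even}\},\qquad \sigma(y)=\sum_{i:\ y_i\text{ even}}2^{i-1},\qquad \chi(y)=\#\{i:y_i=0\}\bmod 2 .$$
For $j\in\{0,1\}$, let $D_j(y)=3^{\nu(y)}\,\mathbf 1[\chi(y)\ne j]$.

Suppose $y_i=\pm1$. Then both points $y\pm e_i$ have $\nu(y)+1$ even coordinates, and they have different values of $\chi$. Therefore
$$D_j(y+e_i)+D_j(y-e_i)-2D_j(y)\ge3^{\nu(y)+1}-2\cdot3^{\nu(y)}\ge1 . \tag{5}$$

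On $\Omega\times Y$, define
$$\begin{aligned}
P_j(z,y)&=M_1\big(s(z)-\sigma(y)\big)^2+M_2D_j(y),\\
F^*(z,y)&=F(z)-M_3\sum_i|y_i|,\\
H_j(z,y)&=F^*(z,y)-G(z)-P_j(z,y).
\end{aligned}$$
We choose $M_1,M_2,M_3\ge0$, in this order, so that $H_0$ and $H_1$ are exact.

1. Fix $y$. On incomparable sets $A,B$, the function $(s(z)-\sigma(y))^2$ has $\partial=2|A\setminus B||B\setminus A|\ge2$. Its second difference in each counter of $\Omega$ is $2$. So $M_1=2\|F-G\|_\infty$ gives all the required inequalities in the coordinates of $\Omega$. The terms involving $M_2$ and $M_3$ do not affect these inequalities.
2. At $y_i=\pm1$, the second difference of $|y_i|$ is $0$. By (5), taking $M_2=4M_1\|(s-\sigma)^2\|_\infty$ makes the second difference of $H_j$ in $y_i$ nonpositive there.
3. At $y_i=0$, the second difference of $|y_i|$ is $2$. So $M_3=2\max_j\|P_j\|_\infty$ gives the remaining inequalities.

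The function $F^*$ is admissible. Also $P_j\ge0$, and
$$P_j(z,y)=0\quad\text{if }\sigma(y)=s(z)\text{ and }\chi(y)=j. \tag{6}$$

**The function.** Choose a constant $M_4$ such that $Q:=G-F^*+M_4\ge0$ on $\Omega\times Y$. Put
$$a_j=\prod_{i=1}^h b_{j,i}-1\in\{-1,0,1,2,\dots\},$$
and write $a^+=\max(a,0)$ and $a^-=\max(-a,0)$. Define
$$\Phi=F^*+(a_0+a_1)(F^*-G)-a_0^+P_0-a_1^+P_1-a_0^-a_1^-Q . \tag{7}$$

As a function of a single counter $b_{j,i}$, the quantity $a_j$ is affine, so $a_j^+$ and $a_j^-$ are convex. Since $P_0,P_1,Q\ge0$, the function $\Phi$ is concave in that counter.

For fixed $b$, formula (7) reads
$$\Phi=\begin{cases}
F^*+a_0H_0+a_1H_1&\text{if }a_0,a_1\ge0,\\
G+a_{1-j}H_{1-j}&\text{if }a_j=-1\text{ and }a_{1-j}\ge0,\\
G-M_4&\text{if }a_0=a_1=-1 .
\end{cases} \tag{8}$$
Each of these is admissible on $\Omega\times Y$. Hence $\Phi$ is admissible on $\Omega\times C$.

**The measure.** We transform $\alpha\otimes\kappa$ in five steps. Each step increases the measure in $\preceq$, and we track the expectation of $\Phi$.

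*Step 1: run the first stage.* Replace $\alpha\otimes\kappa$ by $\beta\otimes\kappa$, using (O1). On both supports, $a_0=a_1=0$ and $\Phi=F-M_3h$. The expectation increases by $\Gamma_1$.

*Step 2: record the height.* Write $y_i=\xi_ir_i$, where the $\xi_i$ are uniform signs, independent of each other and of $z$, and currently $r_i=1$. For each $i$ such that $2^{i-1}$ occurs in the binary expansion of $s(z)$, replace $r_i$ by an independent uniform element of $\{0,2\}$. This is allowed by (O3). We still have $\Phi=F(z)-M_3\sum_i r_i$, so the expectation is unchanged.

Now $\sigma(y)=s(z)$. Since $s(z)\ge1$, at least one $r_i$ was resampled. Hence $\chi(y)$ is uniform on $\{0,1\}$ and independent of $z$.

*Step 3: switch functions.* Let $j=\chi(y)$. Replace each entry of $b_j$ by an independent uniform element of $\{0,2\}$, again using (O3). By (6) and (7), both before and after this step we have
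$$\Phi=F^*+a_j(F^*-G).$$
The conditional mean of $a_j$ given $(z,y)$ remains $0$, so the expectation is unchanged.

With probability $p$, all entries of $b_j$ equal $2$. Call this event *failure*, and leave this part of the measure unchanged from now on. Otherwise $a_j=-1$ and $a_{1-j}=0$. For such $b$, formula (8) gives $\Phi(z,y,b)=G(z)$ for *all* $(z,y)$.

The vector $b$ was generated from $\chi(y)$ and fresh randomness, so it is independent of $z$. In particular, the failed part has $\Omega$-marginal $p\beta$.

*Step 4: erase the record.* On the part that did not fail, replace every $r_i$ by $2$. The signs $\xi$ are independent of $(z,r,b)$, so this is allowed by (O4). The value $\Phi=G(z)$ does not change. This part of the measure is now a product $\beta\otimes\kappa'$, where $\kappa'$ has mass $1-p$.

*Step 5: run the second stage.* Replace $\beta\otimes\kappa'$ by $\gamma\otimes\kappa'$, using (O1). The expectation increases by $(1-p)\Gamma_2$.

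The resulting measure $\omega$ has all the stated properties. ∎

## 5. Reusing counters

For a measure $\mu$ on $\Omega\times\{0,\dots,4\}^k$, let $\bar\mu$ denote its $\Omega$-marginal. The next lemma joins stages that fit together only in their marginals. In effect, it allows the last $k$ counters to be reset between stages.

**Lemma 7 (reuse).** Let $(\alpha_t,\beta_t,F_t)$, for $1\le t\le q$, be stages on $\Omega\times\{0,\dots,4\}^k$ with gains $\Gamma_t$. Suppose that $\bar\beta_t\preceq\bar\alpha_{t+1}$ for $t<q$. Then, for every integer $R\ge1$, the box $\Omega\times\{-4R,\dots,4R\}^k$ carries a chain of length $2q$ and gain at least
$$\big(1-2k\,e^{-R^2/(2q)}\big)\sum_{t=1}^q\Gamma_t .$$

*Proof.* We represent a short counter by the distance of a long counter from a centre. The centres perform a random walk.

**Lifting measures.** Let $u\in\mathbb Z^k$ with $\|u\|_\infty<R$. Define $L_u\mu$ to be the law of $(z,4u+\xi y)$, where $(z,y)\sim\mu$ and $\xi$ is an independent vector of uniform signs.

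For fixed $\xi$, composing an exact function with $(z,y)\mapsto(z,4u+\xi y)$ gives an exact function. Hence
$$L_u\alpha_t\preceq L_u\beta_t . \tag{9}$$
Write $\delta_x$ for the point mass at $x$. Since $0\le y_i\le4$, fact (O4) gives, for every $\mu$,
$$\bar\mu\otimes\delta_{4u}\ \preceq\ L_u\mu\ \preceq\ \mathbb E_\xi\big[\bar\mu\otimes\delta_{4(u+\xi)}\big]. \tag{10}$$

**Lifting functions.** For $x\in\mathbb Z$, let $\varphi_t(x)\in\{0,\dots,4\}$ be the distance from $x$ to $4(t-1)+8\mathbb Z$. Let $\psi$ agree with $x^2$ on $4\mathbb Z$ and be affine between consecutive multiples of $4$. Its second difference is $8$ on $4\mathbb Z$ and $0$ elsewhere. Define
$$\widetilde F_t(z,x)=F_t\big(z,\varphi_t(x_1),\dots,\varphi_t(x_k)\big)-\|F_t\|_\infty\sum_{i=1}^k\psi(x_i).$$

This function is admissible. The conditions in the coordinates of $\Omega$ are inherited from $F_t$. If $x_i\notin4\mathbb Z$, then $\varphi_t$ maps $x_i-1,x_i,x_i+1$ monotonically to three consecutive integers, so concavity at $x_i$ is also inherited. If $x_i\in4\mathbb Z$, the second difference is at most $4\|F_t\|_\infty-8\|F_t\|_\infty\le0$.

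Suppose that $u_i\equiv t-1\pmod 2$ for every $i$. Then $\varphi_t(4u_i+\xi_iy_i)=y_i$. Moreover, for fixed $\xi_i$, the function $\psi(4u_i+\xi_iy_i)$ is affine in $y_i\in\{0,\dots,4\}$. By (O2), it has the same mean under $\alpha_t$ and $\beta_t$. Therefore
$$(L_u\beta_t)(\widetilde F_t)-(L_u\alpha_t)(\widetilde F_t)=\Gamma_t . \tag{11}$$

**The chain.** Let $U_1=0$ and $U_{t+1}=U_t+\xi^{(t)}$, where the $\xi^{(t)}$ are independent uniform sign vectors. Every coordinate of $U_t$ is congruent to $t-1$ modulo $2$. Let $\tau$ be the first $t$ with $\|U_t\|_\infty=R$. The measure
$$\theta_t=\sum_{s\le t}\mathbb E\big[\mathbf 1_{\tau=s}\ \bar\alpha_s\otimes\delta_{4U_s}\big]$$
collects the mass stopped by time $t$. Define the probability measures
$$\widetilde\alpha_t=\mathbb E\big[\mathbf 1_{\tau>t}\,L_{U_t}\alpha_t\big]+\theta_t,\qquad
\widetilde\beta_t=\mathbb E\big[\mathbf 1_{\tau>t}\,L_{U_t}\beta_t\big]+\theta_t .$$
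By (9) and (11), $(\widetilde\alpha_t,\widetilde\beta_t,\widetilde F_t)$ is a stage of gain $\Pr[\tau>t]\,\Gamma_t$.

For $t<q$, apply the right half of (10), then $\bar\beta_t\preceq\bar\alpha_{t+1}$, and then the left half of (10):
$$\begin{aligned}
\widetilde\beta_t&\preceq\mathbb E\big[\mathbf 1_{\tau>t}\ \bar\alpha_{t+1}\otimes\delta_{4U_{t+1}}\big]+\theta_t\\
&=\mathbb E\big[\mathbf 1_{\tau>t+1}\ \bar\alpha_{t+1}\otimes\delta_{4U_{t+1}}\big]+\theta_{t+1}\ \preceq\ \widetilde\alpha_{t+1}.
\end{aligned}$$
So we can insert the stages $(\widetilde\beta_t,\widetilde\alpha_{t+1},0)$ and append $(\widetilde\beta_q,\widetilde\beta_q,0)$. The result is a chain of length $2q$.

By the maximal form of Hoeffding's inequality [5], a simple random walk from $0$ reaches $\pm R$ within $q$ steps with probability at most $2e^{-R^2/(2q)}$. Thus $\Pr[\tau\le q]\le2ke^{-R^2/(2q)}$. Since every $\Gamma_t\ge0$, the bound on the gain follows. ∎

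## 6. Proofs of the theorems

**Lemma 8 (halving).** Let $h\ge4$ and $p=2^{-h}$. Let $\Omega$ have size $N$, where $N+24h\le2^h-2$. Suppose that $\Omega$ carries a chain of length $4q$ and gain $\Gamma$. Then some box of size at most $N+216\,h^{3/2}\sqrt q$ carries a chain of length $2q$ and gain at least $(1-4p)\Gamma$.

*Proof.* Split the chain into $q$ groups of four consecutive stages. Consider one group, with measures $\mu_0\preceq\dots\preceq\mu_4$, functions $F_1,\dots,F_4$ and gains $\Gamma_1,\dots,\Gamma_4$.

Merge its last two stages by Lemma 6. This gives a stage on $\Omega\times C$ starting at $\mu_2\otimes\kappa$. Precede it by the stage $(\mu_1\otimes\kappa,\mu_2\otimes\kappa,F_2)$, where $F_2$ ignores the new counters, and merge again. Precede the result by $(\mu_0\otimes\kappa^{\otimes2},\mu_1\otimes\kappa^{\otimes2},F_1)$ and merge a third time. Lemma 6 has been applied to boxes of sizes $N$, $N+12h$ and $N+24h$, so its size hypothesis holds.

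We obtain one stage on $\Omega\times C^3$. Its gain is
$$\sum_{i=1}^4(1-p)^{i-1}\Gamma_i\ge(1-3p)\sum_{i=1}^4\Gamma_i .$$
Its initial $\Omega$-marginal is $\mu_0$. Its final $\Omega$-marginal is a convex combination of $\mu_1,\dots,\mu_4$, and is therefore $\preceq\mu_4$.

After translation, $C^3=\{0,\dots,4\}^{9h}$. So the $q$ stages obtained from the $q$ groups satisfy the hypothesis of Lemma 7 with $k=9h$. Apply that lemma with $R=\lceil2\sqrt{qh}\rceil\le3\sqrt{qh}$. The new box has size
$$N+8Rk\le N+216\,h^{3/2}\sqrt q .$$
For $h\ge4$ we have $2ke^{-R^2/(2q)}\le18h\,e^{-2h}\le2^{-h}$. Hence the new chain has gain at least $(1-p)(1-3p)\Gamma\ge(1-4p)\Gamma$. ∎

**Proof of Theorem 2.** Put $p=2^{-h}$. The hypothesis gives a chain of length $T$ on the box $2^V$. Apply Lemma 8 with $q=T/4,T/8,\dots,1$ to reach a chain of length $2$. (If $T=2$, no application is needed.) Then apply Lemma 6 to obtain a single stage.

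The halvings increase the size by at most
$$216\,h^{3/2}\cdot\frac{\sqrt T}{2}\cdot\frac1{1-2^{-1/2}}\le370\,h^{3/2}\sqrt T .$$
Also $24h\le12h^{3/2}$. So at every step the current size $N$ satisfies
$$N+24h\le m+400h^{3/2}\sqrt T\le n\le2^h-2 .$$
This justifies every application of the two lemmas, and shows that the final box has size at most $n$.

There are $\log_2T$ steps, and each retains at least a fraction $1-4p$ of the gain. The final stage therefore has gain at least $(1-4p\log_2T)\sum_t\Gamma_t$. Lemma 5 completes the proof. ∎

**Proof of Theorem 1.** Let $n$ be large. Put $d=\lceil\log_2n\rceil$ and $h=2d$, so that $2^h\ge n^2\ge n+2$. Let $T$ be the least power of two with $T\ge(2d+1)d\,2^d$. Then $T=O(n\log^2n)$. Put
$$m=n-\big\lceil400\,h^{3/2}\sqrt T\,\big\rceil=n-O\big(\sqrt n\,\log^{5/2}n\big).$$
For large $n$ we have $2\le m\le2^d$. Applying Theorem 2 to the chain from Proposition 4 gives
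$$K(n)\ge\Big(1-\frac{4\log_2T}{n^2}\Big)\frac{(m-1)(m-2)}{16}=\frac{n^2}{16}-O\big(n^{3/2}\log^{5/2}n\big).$$
Together with (1), this gives the asymptotics of $K(n)$ and $K^{\rm dimin}(n)$.

Finally, replacing $f(S)$ by $f(S)-f(\varnothing)+M|S|$ changes neither $\partial f$ nor $\operatorname{dist}(f)$. For large $M$, the new function is monotone and nonnegative, and it vanishes at $\varnothing$. ∎

**Remark.** By scaling, the worst-case distance for $\varepsilon$-submodular functions is $(1-o(1))\,\varepsilon n^2/16$. The constants and logarithms in the error term have not been optimized, and the true order of $n^2/16-K(n)$ remains open.
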